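\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Rsep}{R_{\mathrm{sep}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Group testing and local search:\\ the threshold is separate decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-adaptive Bernoulli group testing, $k$ defective items among $p$ can be approximately recovered from $n$ tests at every rate $R=\log_2\binom pk/n$ below $1$. The best known efficient method, separate decoding, needs $R<\ln2$. Iliopoulos and Zadik gave first moment evidence that the Overlap Gap Property (OGP) is absent for all $R<1$, and proposed that local search closes this gap. Lovig and Zadik later proved that the OGP does occur, for one objective function and for $k=p^\alpha$ with $\alpha$ small. We show that $\ln2$ is the exact threshold for three broad classes of local methods, at every sparsity exponent and without any complexity assumption.
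\begin{enumerate}
\item For $R>\ln2$, \emph{every} objective that depends only on the candidate set, its columns and the test outcomes has a barrier at small overlap, at every temperature. For the usual objective we also find the limiting landscape for all $k=o(p)$.
\item For $R>\ln2$, local search fails from a \emph{uniformly random start}. This holds for all greedy (priority) algorithms that select at most $k(p/k)^\gamma$ items, and for all algorithms with $k(p/k)^\gamma$ bits of memory that make $p^{1+\delta}$ random proposals. We find the optimal range of $\gamma$. In particular, the Glauber Dynamics algorithm of Iliopoulos and Zadik fails under every temperature schedule.
\item For $R<\ln2$, each class contains an algorithm that succeeds. One of them is greedy set cover, whose threshold is therefore exactly $\ln2$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Group testing goes back to Dorfman~\cite{Dor}. A population of $p$ items contains an unknown set $\sigma^*$ of $k$ defective ones, and a test on a group of items reports whether the group meets $\sigma^*$. We refer to~\cite{AJS} for its applications and variants. We work in the sparse regime $k\to\infty$, $k=o(p)$, with the \emph{non-adaptive Bernoulli design}: $n$ tests are run in parallel, and each item joins each test independently with probability $q=\nu/k$. The \emph{rate} is $R=\log_2\binom pk/n$. An event holds asymptotically almost surely (a.a.s.) if its probability tends to one as $p\to\infty$.

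\begin{definition}
The \emph{overlap} of a set $\sigma$ of items is $|\sigma\cap\sigma^*|$. An estimator achieves \emph{approximate recovery} if a.a.s.\ it outputs a $k$-set of overlap $(1-o(1))k$.
\end{definition}

\begin{theorem}[\cite{SC16,SC17,SC18}]\label{thm:known}
Let $(1-q)^k=1/2$. Approximate recovery is impossible for $R>1$, and exhaustive search achieves it for $R<1$. Separate decoding, which classifies each item from the test outcomes and its own column, achieves it in polynomial time for $R<\ln2$.
\end{theorem}

Whether efficient recovery is possible for $\ln2<R<1$ is an open problem of~\cite{AJS}. Iliopoulos and Zadik~\cite{IZ} approached it through the \emph{Overlap Gap Property} (OGP) of Gamarnik and Zadik~\cite{GZ}. Call an item \emph{potentially defective} if it is in no negative test. For a set $\sigma$ of such items, let $H(\sigma)$ count the positive tests that it misses, and let $\phi(\ell)$ be the minimum of $H$ over $k$-sets of overlap $\ell$. The main theorem of~\cite{IZ} says that a first moment approximation of $\phi$ is decreasing for all $R<1$. Under a concentration conjecture this excludes the OGP. In their experiments, Glauber Dynamics from a uniformly random start reached $H=0$ in a nearly linear number of steps.

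Two later papers point the other way. Coja-Oghlan et al.~\cite{CGHWZ} proved low-degree lower bounds for the associated detection problem, which approach the rate $\ln2$ as the sparsity exponent tends to zero. Lovig and Zadik~\cite{LZ}, the work closest to ours, disproved the concentration conjecture. For $k=\lfloor p^\alpha\rfloor$ with $\alpha$ sufficiently small, they showed that $H$ has the OGP when $1<1/R\le1.4749$, and deduced that low-temperature local chains are slow.

This leaves room for local search in three ways. The sparsity exponent could be large. The objective, the temperature or the size of the candidate set could be changed. Finally, a bottleneck of a low-temperature Gibbs measure does not by itself control a chain started at random, which is far from equilibrium. Initialization is known to be a separate difficulty in planted problems; see~\cite{CMZ} for planted clique. We therefore ask:

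\medskip
\emph{How far can local search go in Bernoulli group testing, if the objective and the moves can be chosen freely and the search starts at random?}
\medskip

For each of the three classes that we study, the answer is the rate of separate decoding,
\[
\Rsep=-\nu\log_2(1-e^{-\nu}).
\]
Its maximum over $\nu$ is $\ln2$, attained at $\nu=\ln2$~\cite{SC18}. So tuning the design does not help either.

\section{Contributions}

This section states the results informally. The formal statements are in Appendix~\ref{app:formal}. Write
\[
\gamma^*=1-\Rsep/R,\qquad K_\gamma=k(p/k)^\gamma .
\]
About $K_{\gamma^*}$ non-defective items look defective when examined one at a time. Our lower bounds say that local methods cannot tell the defective items from these.

\subsection{The Overlap Gap Property for every objective}

Call an objective \emph{local} if its value at $\sigma$ depends only on $\sigma$, the columns of $\sigma$ and the test outcomes. It need not be symmetric or efficiently computable.

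\begin{theorem}[Informal Statement]
Let $k=o(p)$, $R>\Rsep$ and $\gamma<\gamma^*$. There is $x>0$ such that, for every local objective on sets of size at most $K_\gamma$, the best set among those of overlap at most $xk$ has overlap $o(k)$. At every temperature, the Gibbs measure has an exponentially small bottleneck at every overlap $\epsilon k$ with $0<\epsilon<x$.
\end{theorem}

Thus no change of objective, and no overparametrization up to size $K_\gamma$, can give the decreasing landscape predicted in~\cite{IZ}. For $H$ itself we determine the whole landscape, removing the restriction to small $\alpha$ from the OGP theorem of~\cite{LZ}.

\begin{theorem}[Informal Statement]
Let $k=o(p)$, $(1-q)^k=1/2$ and $1/2<R<1$. After normalization, $\phi$ converges to an explicit function. For $R>R_*\approx0.678$ there is an OGP of width $\Theta(k)$ and height $\Theta(n)$.
\end{theorem}

\subsection{Failure from a random start}

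We consider two classes of algorithms. Neither involves reversibility or a stationary measure. A \emph{priority algorithm}~\cite{BNR} repeatedly scores all items, using the columns selected so far, and selects the best one. A \emph{sampling algorithm} sees one uniformly random column per step and updates a bounded memory in an arbitrary way.

\begin{theorem}[Informal Statement]\label{thm:inf}
Let $R>\Rsep$ and $0<\gamma<\gamma^*$. A priority algorithm that makes $K_\gamma$ selections finds only $o(k)$ defective items. If $k=p^{\alpha+o(1)}$ with $\alpha\in(0,1)$, the same is true of a sampling algorithm with $K_\gamma$ bits of memory that runs for $p(p/k)^\delta$ steps, where $4\delta<\gamma^*-\gamma$.
\end{theorem}

This covers the Glauber Dynamics of~\cite{IZ}, with its random start and its running time, at every temperature. It also covers their Greedy Local Search, run from a random start with improving swaps.

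\begin{remark}
Sampling algorithms are a form of the random-query model of Raz and Zhan~\cite{RZ}; see also Dinur~\cite{Din}. Garg et al.~\cite{GHPS} prove memory lower bounds for detecting planted structures by multi-pass streaming algorithms. Here the task is recovery, and each column is read polynomially many times in a fresh random order.
\end{remark}

All three lower bounds rest on one \emph{deletion lemma}. Suppose that all but a small fraction of the defective columns are deleted. Then no procedure, however slow, can single out the remaining ones. It remains to show that a local method which finds some defective items would also find them after most of the others are deleted. For objectives and priority algorithms this is immediate. For sampling algorithms it is the main step.

\subsection{The threshold is attained}

\begin{theorem}[Informal Statement]
For $R<\Rsep$, there is a local objective with a decreasing landscape on which local search succeeds in $O(p)$ steps. Greedy set cover also succeeds. For $R>\Rsep$, the exponent $\gamma^*$ in Theorem~\ref{thm:inf} cannot be increased.
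\end{theorem}

The objective here is a reformulation of separate decoding~\cite{SC18}. Greedy set cover is the greedy phase of the SCOMP decoder~\cite{ABJ}. The exact recovery threshold of SCOMP under the constant-column design was found in~\cite{CGHL}.

\begin{remark}[What remains open]
We do not rule out that Glauber Dynamics on $H$, started uniformly at low temperature, succeeds after a larger polynomial number of steps. Extending Theorem~\ref{thm:inf} to all polynomial running times for the whole class of sampling algorithms would prove $\mathsf{L}\ne\mathsf{NP}$. Indeed, if $\mathsf L=\mathsf{NP}$, a $k$-set with $H=0$ can be found in logarithmic space, and a sampling algorithm can simulate each access to the input by waiting for the right column. Such a set achieves approximate recovery for $R<1$ when $(1-q)^k=1/2$ \cite{IZ}.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ABJ} M.~Aldridge, L.~Baldassini and O.~Johnson. Group testing algorithms: bounds and simulations. \emph{IEEE Trans. Inform. Theory}, 2014.
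\bibitem{AJS} M.~Aldridge, O.~Johnson and J.~Scarlett. Group testing: an information theory perspective. \emph{Found. Trends Commun. Inform. Theory}, 2019.
\bibitem{BNR} A.~Borodin, M.~Nielsen and C.~Rackoff. (Incremental) priority algorithms. \emph{Algorithmica}, 2003.
\bibitem{CMZ} Z.~Chen, E.~Mossel and I.~Zadik. Almost-linear planted cliques elude the Metropolis process. \emph{SODA}, 2023.
\bibitem{CGHL} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth and P.~Loick. Information-theoretic and algorithmic thresholds for group testing. arXiv:1902.02202.
\bibitem{CGHWZ} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, A.~S. Wein and I.~Zadik. Statistical and computational phase transitions in group testing. \emph{COLT}, 2022.
\bibitem{Din} I.~Dinur. Time-space lower bounds for bounded-error computation in the random-query model. \emph{SODA}, 2024.
\bibitem{Dor} R.~Dorfman. The detection of defective members of large populations. \emph{Ann. Math. Statist.}, 1943.
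\bibitem{Fri} A.~Frieze. On the independence number of random graphs. \emph{Discrete Math.}, 1990.
\bibitem{GZ} D.~Gamarnik and I.~Zadik. Sparse high-dimensional linear regression. Estimating squared error and a phase transition. \emph{Ann. Statist.}, 2022.
\bibitem{GHPS} S.~Garg, J.~Hastings, C.~Pabbaraju and V.~Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.
\bibitem{IZ} F.~Iliopoulos and I.~Zadik. Group testing and local search: is there a computational-statistical gap? \emph{COLT}, 2021. arXiv:2011.05258.
\bibitem{IMR} R.~Impagliazzo, C.~Moore and A.~Russell. An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.}, 2014.
\bibitem{LZ} M.~Lovig and I.~Zadik. On the MCMC performance in Bernoulli group testing and the random max set-cover problem. arXiv:2410.09231.
\bibitem{RZ} R.~Raz and W.~Zhan. The random-query model and the memory-bounded coupon collector. \emph{ITCS}, 2020.
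\bibitem{SC16} J.~Scarlett and V.~Cevher. Phase transitions in group testing. \emph{SODA}, 2016.
\bibitem{SC17} J.~Scarlett and V.~Cevher. How little does non-exact recovery help in group testing? \emph{ICASSP}, 2017.
\bibitem{SC18} J.~Scarlett and V.~Cevher. Near-optimal noisy group testing via separate decoding of items. arXiv:1710.08704.
\bibitem{Unr} D.~Unruh. Random oracles and auxiliary input. \emph{CRYPTO}, 2007.
\end{thebibliography}

\appendix

\section{Organization of the appendices}

Appendix~\ref{app:formal} states the results formally, and Appendix~\ref{app:deletion} proves the deletion lemma. Appendix~\ref{app:ogp} contains the proofs about the OGP, and Appendix~\ref{app:start} those about random starts. Appendix~\ref{app:upper} analyzes the matching algorithms. The proofs use only textbook concentration and entropy inequalities.

\section{Formal statement of results}\label{app:formal}

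\subsection{The model}

The set $\sigma^*$ is a uniformly random $k$-subset of $[p]$. The matrix $X\in\{0,1\}^{n\times p}$ is independent of $\sigma^*$ and has i.i.d.\ Bernoulli$(q)$ entries. The outcome of test $t$ is $Y_t=\max_{j\in\sigma^*}X_{tj}$. We call $(\sigma^*,X,Y)$ the \emph{instance}. We assume that $k\to\infty$, $k=o(p)$, $kq\to\nu\in(0,\infty)$, and $n=\lfloor\log_2\binom pk/R\rfloor$ for a fixed $R\in(0,1)$. Put
\[
L=\ln(p/k),\qquad a=e^{-\nu},\qquad\text{so that}\qquad n=(1+o(1))\frac{kL}{R\ln2}.
\]
We write $X_j$ for the column of item $j$, and $X_S$ for the columns of a set $S$. Let $N(S)$ be the set of tests that meet $S$, and let $m=|N(\sigma^*)|$ be the number of positive tests. Let $\PD$ be the set of potentially defective items. For $\sigma\subseteq\PD$ we have $H(\sigma)=m-|N(\sigma)|$.

For $x\in[0,1)$ define
\[
I(x)=\nu ax-(1-a)\ln(1-a)+(a^x-a)\ln(1-a^{1-x}).
\]
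This is the limiting mutual information between one test outcome and the entries of $xk$ defective items in that test. We have $I(0)=0$ and
\begin{equation}\label{eq:Iprime}
I'(x)=-\nu a^x\ln(1-a^{1-x})=\nu a\,\frac{-\ln(1-w)}{w},\qquad w=a^{1-x}.
\end{equation}
Hence $I'$ is increasing, and so is $I(x)/x$. Also $I'(0)=\Rsep\ln2$.

\begin{definition}
A pair $(\gamma,x)\in[0,1)\times(0,1)$ is \emph{admissible} if $I(x)<(1-\gamma)Rx\ln2$.
\end{definition}

If $0\le\gamma<\gamma^*$, then $(\gamma,x)$ is admissible for all small $x>0$. If $\nu=\ln2$ and $x<1$, then $(0,x)$ is admissible for all $R$ close enough to $1$.

\subsection{The Overlap Gap Property}

A \emph{local objective} assigns to each $\sigma\subseteq[p]$ with $|\sigma|\le K_\gamma$ a value $\cE(\sigma)\in\mathbb R\cup\{+\infty\}$ that is a function of $(\sigma,X_\sigma,Y)$. The function may depend on $p$ in any way, so it can absorb an inverse temperature. The value $+\infty$ imposes constraints such as $|\sigma|=k$ or $\sigma\subseteq\PD$. Ties are broken by a fixed ordering of the sets.

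\begin{theorem}\label{thm:ogp}
Let $(\gamma,x)$ be admissible and $0<\epsilon<x$. There is $c>0$ such that, for every local objective $\cE$, the following hold a.a.s.
\begin{enumerate}[(a)]
\item The minimizer of $\cE$ among the sets of overlap at most $xk$ has overlap less than $\epsilon k$.
\item Let $Z_{\rm low}$ and $Z_{\rm mid}$ be the sums of $e^{-\cE(\sigma)}$ over the sets with overlap in $[0,\epsilon k)$ and in $[\epsilon k,xk]$, respectively. Then $Z_{\rm mid}\le e^{-ckL}Z_{\rm low}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:mix}
Suppose that (b) holds and $Z_{\rm low}>0$. Consider a Markov chain with stationary law $\pi\propto e^{-\cE}$ that adds at most $(x-\epsilon)k$ items per step. Its kernel may depend on the whole instance. Start it from a law bounded by $e^{ckL/3}\,\pi(\cdot\mid\text{overlap}<\epsilon k)$. Then the overlap reaches $\epsilon k$ within $e^{ckL/3}$ steps with probability at most $e^{-ckL/3}$.
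\end{corollary}

We turn to the objective $H$. Let $\KL(y\|b)$ be the relative entropy, in nats, between Bernoulli laws, and let $h_2$ be the binary entropy in bits. For $1/2<R<1$ and $x\in[0,1)$, put $b=2^{x-1}$ and $v=2^{1-x}-1$. Let $y(x)$ be the solution in $(0,b)$ of
\begin{equation}\label{eq:y}
v\,\KL(y\|b)=(1-x)(2R-1)\ln2,
\end{equation}
and set $\Phi(x)=v\,y(x)$. Let $y_*\approx0.164$ be the root in $(0,1/2)$ of $1-h_2(y)/2=y+\ln(2-2y)$, and put $R_*=1-h_2(y_*)/2\approx0.678$. The proof shows that $y(x)$ and $y_*$ exist and are unique. The constant $1/R_*$ agrees numerically with the constant $1.4749$ of~\cite{LZ}.

\begin{theorem}\label{thm:H}
Let $(1-q)^k=1/2$ and $1/2<R<1$.
\begin{enumerate}[(a)]
\item For every $\epsilon>0$, $\ \max_{\ell\le(1-\epsilon)k}|\phi(\ell)/m-\Phi(\ell/k)|\to0$ in probability.
\item If $R>R_*$, there are $0<\epsilon<x<1$ and $c>0$ such that a.a.s.\ $\phi(\ell)\ge\phi(0)+cn$ for all $\ell\in[\epsilon k,xk]$.
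\end{enumerate}
\end{theorem}

Since $\phi(k)=0$, part (b) gives the OGP of~\cite{IZ} at the energy level $\phi(0)$.

\subsection{Failure from a random start}

\begin{definition}
A \emph{priority algorithm} has a random seed independent of the instance. At each step, every unselected item $j$ receives a priority. This is a function of the seed, $Y$, $(j,X_j)$, and the sequence of previously selected items with their columns. The item of highest priority is selected, with ties broken by label.
\end{definition}

\begin{theorem}\label{thm:priority}
Let $0\le\gamma<\gamma^*$ and $\epsilon>0$. For every priority algorithm, a.a.s.\ fewer than $\epsilon k$ of the first $\lfloor K_\gamma\rfloor$ selected items are defective.
\end{theorem}

\begin{definition}
A \emph{sampling algorithm} has a memory state whose initial law depends only on $Y$. At step $t$ it receives $(j_t,X_{j_t})$, where the $j_t$ are independent and uniform in $[p]$. It then updates its state by an arbitrary randomized rule that depends on $t$, $Y$, $(j_t,X_{j_t})$ and the current state. Its \emph{candidate} at step $t$ is a set of items determined by $t$, $Y$ and the state.
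\end{definition}

\begin{theorem}\label{thm:sampling}
Let $k=p^{\alpha+o(1)}$ with $\alpha\in(0,1)$. Let $\gamma,\delta,\epsilon>0$ with $\gamma+4\delta<\gamma^*$. Consider any sampling algorithm with $\lfloor K_\gamma\rfloor$ bits of memory whose candidates have size at most $K_\gamma$. A.a.s., all its candidates during the first $p(p/k)^\delta$ steps have overlap less than $\epsilon k$.
\end{theorem}

We apply these theorems to three algorithms.
\begin{itemize}
\item \emph{Greedy set cover} starts from $\emptyset$. It repeatedly adds the item of $\PD$ that decreases $H$ the most, until $H=0$.
\item \emph{Greedy Local Search} starts from a uniform $k$-subset of $\PD$. It makes the best swap of one item for another, as long as this decreases $H$.
\item \emph{Glauber Dynamics} starts from a uniform $k$-subset of $\PD$. At step $t$ it proposes to swap a uniform $i\in\sigma$ with a uniform $j\in\PD\setminus\sigma$. It accepts with probability $1/(1+e^{\beta_t\Delta H})$, where $\Delta H$ is the resulting change in $H$. In~\cite{IZ} it is run for $20|\PD|\ln|\PD|$ steps.
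\end{itemize}

\begin{corollary}\label{cor:algs}
Let $R>\Rsep$. A.a.s., greedy set cover and Greedy Local Search visit only sets of overlap $o(k)$. If $k=p^{\alpha+o(1)}$ with $\alpha\in(0,1)$, there is $\delta'>0$ such that the same holds for the first $|\PD|^{1+\delta'}$ steps of Glauber Dynamics, for every schedule $(\beta_t)$.
\end{corollary}

\subsection{Matching algorithms}

Let $G$ be the set of items of $\PD$ that lie in at least $(1-L^{-1/3})nq$ tests. Part (a) below is essentially the analysis of separate decoding in~\cite{SC18}.

\begin{theorem}\label{thm:upper}
\begin{enumerate}[(a)]
\item For every $R$, a.a.s.\ $|\sigma^*\setminus G|=o(k)$ and $|G\setminus\sigma^*|\le k(p/k)^{\gamma^*+o(1)}$.
\item Let $R<\Rsep$ and $\epsilon>0$, and put $\cE(\sigma)=-|\sigma\cap G|$ on $k$-sets. A.a.s., the minimum of $\cE$ at overlap $\ell$ is strictly decreasing for $\ell\in[\epsilon k,(1-\epsilon)k]$. From any start, proposing uniform swaps and accepting the improving ones a.a.s.\ reaches overlap $(1-\epsilon)k$ in $O(p)$ steps.
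\item If $R<\Rsep$, then a.a.s.\ the first $k$ items chosen by greedy set cover include $(1-o(1))k$ defective items.
\end{enumerate}
\end{theorem}

By (a), the exponent $\gamma^*$ is optimal in Theorems~\ref{thm:priority} and~\ref{thm:sampling}. For $\gamma>\gamma^*>0$, a priority algorithm can select all of $G$. A sampling algorithm can store every member of $G$ that it sees, and so collects $(1-\epsilon)k$ defective items in $O(p)$ steps.

\section{The deletion lemma}\label{app:deletion}

Let $\cT$ be the event that
\[
\Big|\,|N(F)|-n\big(1-(1-q)^{|F|}\big)\Big|\le nL^{-1/3}\qquad\text{for all }F\subseteq\sigma^*.
\]
By Hoeffding's inequality, $\Pr[\cT^c]\le2^{k+1}\exp(-2nL^{-2/3})=o(1)$. On $\cT$ we have, uniformly in $F\subseteq\sigma^*$,
\begin{equation}\label{eq:typ}
|N(F)|=(1-a^{|F|/k})n+o(n).
\end{equation}

\begin{definition}
A \emph{guesser of size $K$} is a randomized procedure whose input is a set $D\subseteq[p]$, the outcomes $Y$, and the columns $X_{[p]\setminus D}$. It outputs a family of subsets of $[p]\setminus D$ that has at most $\binom Kf$ members of size $f$, for each $f$. For $F\subseteq\sigma^*$, let $g(F)$ be the probability, given the instance, that $F$ belongs to the family output for $D=\sigma^*\setminus F$.
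\end{definition}

For example, a guesser may choose a set of at most $K$ items and output all of its subsets. The next proof applies the usual information density argument of group testing~\cite{SC16,SC18} to a part of the defective set.

\begin{lemma}[Deletion lemma]\label{lem:del}
Let $(\gamma,x)$ be admissible and $0<\epsilon<x$. There is $c>0$ such that, for large $p$ and every guesser of size $K\le K_\gamma$,
\[
\ex\Big[\one_{\cT}\sum_{F\subseteq\sigma^*,\ \epsilon k\le|F|\le xk}g(F)\Big]\le e^{-ckL}.
\]
\end{lemma}

\begin{proof}
Fix $f=uk\in[\epsilon k,xk]$. Let $F$ be a uniform $f$-subset of $\sigma^*$ and let $D=\sigma^*\setminus F$. The sets of size $f$ contribute $\binom kf\ex[\one_\cT g(F)]$. Given $D$, the set $F$ is uniform among the $f$-subsets of $[p]\setminus D$.

Let $Q$ be the law under which $Y$ and $X_{[p]\setminus D}$ are independent and have their true marginals. This law does not depend on $F$. Given $(D,F)$, the true law of $(Y,X_{[p]\setminus D})$ has density $\Lambda_F=\Pr[Y\mid X_F]/\Pr[Y]$ with respect to $Q$. We compute it test by test, separating negative tests, tests that meet $F$, and positive tests that miss $F$:
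\[
\ln\Lambda_F=-(n-m)f\ln(1-q)-m\ln\big(1-(1-q)^k\big)+\big(m-|N(F)|\big)\ln\big(1-(1-q)^{k-f}\big).
\]
By~\eqref{eq:typ}, on $\cT$ we have $\ln\Lambda_F\le A$ for a deterministic $A=nI(u)+o(n)$, uniformly in $u\le x$.

Now bound $\one_\cT$ by $\one\{\Lambda_F\le e^A\}$ and change measure to $Q$. Under $Q$ the input of the guesser is independent of $F$ given $D$. Hence
\[
\binom kf\ex[\one_\cT g(F)]\le2^k\,e^{A}\,\frac{\binom Kf}{\binom{p-k+f}{f}}.
\]
We have $\ln\binom Kf\le f\ln(eK/f)\le\gamma fL+O(k)$ and $\ln\binom{p-k+f}f\ge fL-O(k)$. Since $L\to\infty$, the logarithm of the bound is at most
\[
fL\Big(\frac{I(u)}{uR\ln2}-(1-\gamma)\Big)+o(kL).
\]
As $I(u)/u\le I(x)/x$, admissibility bounds the bracket by a negative constant. Summing over the at most $k$ values of $f$ finishes the proof.
\end{proof}

\section{Proofs related to the Overlap Gap Property}\label{app:ogp}

\subsection{Proof of Theorem~\ref{thm:ogp} and Corollary~\ref{cor:mix}}

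Because $\cE$ is local, a guesser can evaluate it on every set disjoint from $D$.

(a) Let the guesser find the minimizer of $\cE$ among the sets disjoint from $D$, and output all its subsets. Let $\tau$ be the minimizer among the sets of overlap at most $xk$, and put $F=\tau\cap\sigma^*$. Every set disjoint from $\sigma^*\setminus F$ has overlap at most $|F|\le xk$, and $\tau$ is one of these sets. So the guesser finds $\tau$, and $g(F)=1$. Lemma~\ref{lem:del} now gives $\Pr[\cT,\ |F|\ge\epsilon k]\le e^{-ckL}$.

(b) Let the guesser sample a set disjoint from $D$ with probability proportional to $e^{-\cE}$, and output all its subsets. If all weights vanish, it outputs nothing. Let $Z(F)$ be the total weight of the sets $\sigma$ with $\sigma\cap\sigma^*=F$. If $|F|\le xk$ and $Z(F)>0$, then
\[
g(F)=\frac{Z(F)}{\sum_{F'\subseteq F}Z(F')}\ge\frac{Z(F)}{Z_{\rm low}+Z_{\rm mid}}.
\]
Sum over $F$, and apply Lemma~\ref{lem:del} and Markov's inequality. A.a.s.\ we get $Z_{\rm mid}\le e^{-ckL/2}(Z_{\rm low}+Z_{\rm mid})$. This is (b) with a smaller constant.

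For the corollary, stationarity shows that the law of the chain is at all times bounded by $e^{ckL/3}\pi/\pi(\text{overlap}<\epsilon k)$. So at each time the overlap lies in $[\epsilon k,xk]$ with probability at most $e^{-2ckL/3}$. The chain cannot jump over this interval, and a union bound over time applies. \qed

\subsection{Proof of Theorem~\ref{thm:H}}

Lovig and Zadik~\cite{LZ} found that the first moment must be conditioned on the typical behavior of the defective columns. Here $\cT$ plays that role. In place of their flatness condition we truncate the information densities of all subsets. We then boost the second moment bound by concentration, as in Frieze~\cite{Fri}.

\paragraph{Existence of $y(x)$.} On $(0,b)$, the left side of~\eqref{eq:y} decreases from $-\frac{1-b}b\ln(1-b)$ to $0$. The right side is $-(2R-1)\ln b$. The function $b\ln b-(1-b)\ln(1-b)$ is concave on $[1/2,1]$ and vanishes at both ends, so it is nonnegative there. Since $0<2R-1<1$, there is a unique solution. It is smooth in $x$ by the implicit function theorem. In particular, $y(x)$ and $b-y(x)$ are bounded below on $[0,1-\epsilon]$.

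\paragraph{Conditioning.} Let $M=|\PD\setminus\sigma^*|$. Given $(\sigma^*,X_{\sigma^*})$, it is binomial with parameters $p-k$ and $(1-q)^{n-m}$. On $\cT$ its mean is $k\exp((1-\frac1{2R}+o(1))L)$. So a.a.s.
\[
k\ln(M/k)=(2R-1)m\ln2+o(m).
\]
Condition on $\sigma^*$, $X_{\sigma^*}$ and $\PD$ such that this estimate and $\cT$ hold. The entries of the $M$ non-defective items of $\PD$ in the positive tests are still i.i.d.\ Bernoulli$(q)$.

Fix $\ell=xk\le(1-\epsilon)k$, and put $k'=k-\ell$ and $y=y(x)$. An $\ell$-set $F\subseteq\sigma^*$ misses $m_F=vm+o(m)$ positive tests. A fixed set $\tau$ of $k'$ non-defective items of $\PD$ misses each of these independently with probability $(1-q)^{k'}=b$. By~\eqref{eq:y},
\begin{equation}\label{eq:balance}
m_F\,\KL(y\|b)=k'\ln(M/k')+o(m)=\ln\tbinom M{k'}+o(m).
\end{equation}
Fix a small $\eta>0$. The estimates below are uniform in $\ell$ and fail with probability $e^{-\Omega(m)}$, so a union bound over $\ell$ will give (a).

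\paragraph{Lower bound.} By Chernoff's bound, the probability that some pair $(F,\tau)$ misses at most $(y-\eta)m_F$ tests is at most
\[
2^k\tbinom M{k'}\max_F\exp\big(-m_F\KL(y-\eta\|b)\big).
\]
By~\eqref{eq:balance}, this is $e^{-\Omega(m)}$.

\paragraph{Upper bound.} Fix one set $F$, keep only the $m_F$ tests that it misses, and put $y'=y+\eta<b$. Let $U$ be the minimum over $\tau$ of the number of these tests missed by $\tau$.

For each $\tau$, define a tilted law $P_\tau$ by its density $\Lambda_\tau$. This is a product over tests, with factor $y'/b$ if $\tau$ misses the test and $(1-y')/(1-b)$ otherwise. For $J\subseteq\tau$, let $\Lambda_J=\ex[\Lambda_\tau\mid X_J]$. This function does not depend on which $\tau\supseteq J$ is used.

Under $P_\tau$, $\ln\Lambda_J$ is a sum of $m_F$ bounded i.i.d.\ terms. Their mean $d(|J|)$ is the relative entropy of $|J|$ tilted entries of one test with respect to the product law. By the chain rule, $d(j)-d(j-1)$ is the conditional relative entropy of one entry given $j-1$ others. By convexity and exchangeability, it is nondecreasing in $j$. Hence, by~\eqref{eq:balance} and for large $p$,
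\begin{equation}\label{eq:han}
m_F\,d(j)\le\frac j{k'}\,m_F\,\KL(y'\|b)\le j\ln(M/k').
\end{equation}

Put $\xi=mL^{-1/3}$. Let $E_\tau$ be the event that $\tau$ misses at most $y'm_F+\xi$ tests and that $\ln\Lambda_J\le m_Fd(|J|)+\xi$ for all $J\subseteq\tau$. Hoeffding's inequality and a union bound over $J$ give $P_\tau(E_\tau)\to1$. So the variable
\[
\Sigma=\tbinom M{k'}^{-1}\sum_\tau\Lambda_\tau\one_{E_\tau}
\]
has mean tending to $1$. Let $J=\tau\cap\tau'$ have size $j$. Integrating out the columns of $\tau'\setminus\tau$ and using~\eqref{eq:han}, we get
\[
\ex[\Lambda_\tau\one_{E_\tau}\Lambda_{\tau'}]=\ex[\Lambda_\tau\one_{E_\tau}\Lambda_J]\le(M/k')^je^{\xi}.
\]
Two independent uniform $k'$-sets share $j$ items with probability at most $\binom{k'}j(k'/M)^j$. Therefore $\ex\Sigma^2\le2^ke^\xi=e^{o(m)}$. By Cauchy--Schwarz,
\[
\Pr[U\le y'm_F+\xi]\ge\Pr[\Sigma>0]\ge e^{-o(m)}.
\]
Changing one test changes $U$ by at most $1$. The bounded differences inequality first gives $\ex U\le y'm_F+o(m)$, and then $\Pr[U>(y+2\eta)m_F]\le e^{-\Omega(m)}$. Since $\phi(\ell)\le U$, this proves (a).

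\paragraph{Proof of (b).} The function $\Phi$ solves $\Psi(x,\Phi(x))=0$, where
\[
\Psi(x,w)=v\,\KL(w/v\|b)-(1-x)(2R-1)\ln2.
\]
At $x=0$ this says that $R=1-h_2(y)/2$, with $y=y(0)$. At the point $(0,y)$,
\[
\partial_w\Psi=\ln\frac y{1-y}<0,\qquad\partial_x\Psi=2\ln2\,\big(R-y-\ln(2-2y)\big).
\]
So $\Phi'(0)$ has the sign of $\theta(y)=1-h_2(y)/2-y-\ln(2-2y)$. The function $\theta$ is strictly convex, with $\theta(0)>0$, $\theta(1/2)=0$ and $\theta'(1/2)=1$. Hence it has a unique root $y_*$ in $(0,1/2)$, and is positive on $(0,y_*)$. If $R>R_*$, then $y<y_*$ and $\Phi'(0)>0$. Now (b) follows from (a). \qed

\section{Proofs related to random starts}\label{app:start}

\subsection{Proof of Theorem~\ref{thm:priority}}

Choose $x$ with $(\gamma,x)$ admissible. We may assume that $\epsilon<x$. Let the guesser run the algorithm on the items of $[p]\setminus D$ for $\lfloor K_\gamma\rfloor$ steps, and output all subsets of the selected items.

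Suppose that the true run selects at least $\epsilon k$ defective items, and let $F$ consist of the first $\lceil\epsilon k\rceil$ of them. No item of $\sigma^*\setminus F$ is selected before $F$ is complete. Removing items that are not selected changes no priority and no choice. So, with the same seed, the run without $\sigma^*\setminus F$ also selects all of $F$. Given the instance, each particular $F$ therefore arises with probability at most $g(F)$. Lemma~\ref{lem:del} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sampling}}

A sampling algorithm reads each defective column many times, so we cannot simply delete the unread ones. Instead we cut the run into rounds and keep only the defective items that influence the memory at the ends of rounds. Separating a few influential coordinates from the rest is an idea familiar from presampling~\cite{Unr}.

Fix $\gamma'\in(\gamma+4\delta,\gamma^*)$. By decreasing $\epsilon$, we may assume that $(\gamma',2\epsilon)$ is admissible. Put $T=\lfloor p(p/k)^\delta\rfloor$ and fix $t\le T$. We show that the candidate $\hat\sigma$ at step $t$ satisfies
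\begin{equation}\label{eq:goal}
\Pr[\cT,\ |\hat\sigma\cap\sigma^*|\ge\epsilon k]\le e^{-\Omega(k)},
\end{equation}
uniformly in $t$. Since $k=p^{\alpha+o(1)}$, a union bound over $t$ then proves the theorem. We store the step counter in the memory, and freeze the algorithm after step $t$. Let $\mathcal M$ be the resulting state space.

\paragraph{Step 1: rounds.} Let each item arrive at the times of an independent Poisson process of rate $1$. The successive arrivals are independent uniform items. Run
\[
B=\lceil8T/(\epsilon p)\rceil=O\big((p/k)^\delta\big)
\]
rounds, each of length $-\ln(1-\epsilon/4)\ge\epsilon/4$. There are fewer than $T$ arrivals with probability $e^{-\Omega(p)}$.

An item arrives in a given round with probability $\epsilon/4$. We generate round $r$ in two stages. First, a set $A_r$ contains each item independently with probability $\epsilon/2$. Second, each item of $A_r$ is declared \emph{active} by a fair coin. Active items get Poisson arrivals conditioned to be nonempty, and other items get none. By Chernoff's bound, except with probability $Be^{-\epsilon k/6}$,
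\begin{equation}\label{eq:Agood}
|A_r\cap\sigma^*|\le\epsilon k\qquad\text{for all }r.
\end{equation}

At the end of each round, with probability $1/(2B)$, replace the state by a uniform element of $\mathcal M$. With probability at least $1/2$ this never happens, independently of everything else. So it suffices to prove~\eqref{eq:goal} for the final candidate $\hat\sigma$ of this modified process. In each round, every transition now has probability at least $e^{-s}$, where $s=\ln(2B|\mathcal M|)=\Theta(K_\gamma)$.

For $V\subseteq[p]$, the \emph{$V$-run} ignores all arrivals of items outside $V$. The true process is the $[p]$-run. Given the instance and $A_1,\dots,A_B$, the initial state and the states of the $V$-run at the ends of the rounds form a Markov chain. For a trajectory $z=(z_0,\dots,z_B)$, let $P_r(V)$ be the probability that round $r$ of the $V$-run takes $z_{r-1}$ to $z_r$. This can be computed from $z$, $Y$, $A_r$ and $X_V$. Moreover,
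\begin{equation}\label{eq:basic}
P_r(V)=P_r(V\cap A_r),\qquad P_r(V\cup J)\ge2^{-|J|}P_r(V).
\end{equation}
The inequality holds because no item of $J\setminus V$ is active with probability at least $2^{-|J|}$.

\paragraph{Step 2: few items are influential.} Define
\[
\Inf_r(V)=\big\{j\in V:\ |\ln P_r(V)-\ln P_r(V\setminus\{j\})|\ge1/B\big\}.
\]
The next lemma is Chang's inequality, with the entropic proof of~\cite{IMR}.

\begin{lemma}\label{lem:inf}
For every $r$, $V$ and $z$, we have $|\Inf_r(V)|\le8sB^2$.
\end{lemma}

\begin{proof}
Only items of $V\cap A_r$ can be influential. Condition their fair coins on the event that round $r$ of the $V$-run, started at $z_{r-1}$, ends at $z_r$. This event has probability at least $e^{-s}$. So the conditional law of the coins has relative entropy at most $s$ with respect to the uniform law.

Let $\pi_j$ be the conditional probability that $j$ is inactive. An inactive item behaves like an absent one, so $P_r(V\setminus\{j\})/P_r(V)=2\pi_j$. Relative entropy with respect to a product law is superadditive. With Pinsker's inequality this gives
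\[
\sum_j(2\pi_j-1)^2\le2\sum_j\KL(\pi_j\|1/2)\le2s.
\]
If $|\ln(2\pi_j)|\ge1/B$, then $|2\pi_j-1|\ge1-e^{-1/B}\ge1/(2B)$. The bound follows.
\end{proof}

\paragraph{Step 3: a small witness.} Fix the instance, sets $A_r$ satisfying~\eqref{eq:Agood}, and a trajectory $z$. Let $W=[p]\setminus\sigma^*$. For $F\subseteq\sigma^*$ and $J\subseteq\sigma^*\setminus F$, put
\[
\Delta_r(F,J)=\ln P_r(W\cup F\cup J)-\ln P_r(W\cup F).
\]
Call $F$ \emph{$r$-stable} if $|\Delta_r(F,J)|\le2k/B$ for all such $J$.

Start from $F=\emptyset$ and process the rounds $r=1,\dots,B$ in order. While $F$ is not $r$-stable, add to $F$ a set $J$ that maximizes $|\Delta_r(F,J)|-|J|/B$, with a fixed rule for ties. Each such addition has three properties.
\begin{enumerate}[(i)]
\item $|\Delta_r(F,J)|>(k+|J|)/B$. Indeed, instability and $|J|\le k$ make the maximum larger than $k/B$.
\item $J\subseteq\Inf_r(W\cup F\cup J)\subseteq A_r$. Indeed, for $j\in J$, maximality gives $|\Delta_r(F,J)|-|\Delta_r(F,J\setminus\{j\})|\ge1/B$.
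\item If $\Delta_r(F,J)>0$, then the next addition in this round, if there is one, has negative $\Delta_r$. Indeed, maximality of $J$ gives $\Delta_r(F\cup J,J')\le|J'|/B$ for every $J'$, and (i) applies to the next addition.
\end{enumerate}
By (i) and~\eqref{eq:basic}, an addition with negative $\Delta_r$ has $|J|>k/B$. The added sets are disjoint subsets of $\sigma^*$, so fewer than $B$ additions are negative. By (iii), each round has at most $2B$ additions.

Let $F_r$ be the set at the end of round $r$. It is $r$-stable and is determined by $z_0,\dots,z_r$. We define the \emph{witness} $F$ as follows.
\begin{itemize}
\item If $|F_r|\ge\epsilon k$ for some $r$, stop at the first such $r$ and put $F=F_r$. By (ii) and~\eqref{eq:Agood}, $|F|\le2\epsilon k$.
\item Otherwise, if $|\hat\sigma\cap\sigma^*|\ge\epsilon k$, stop at round $B$. Obtain $F$ from $F_B$ by adding items of $\hat\sigma\cap\sigma^*$, smallest labels first, until $|F|=\lceil\epsilon k\rceil$.
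\end{itemize}
Thus a witness with $\epsilon k\le|F|\le2\epsilon k$ exists whenever $|\hat\sigma\cap\sigma^*|\ge\epsilon k$.

Suppose that the procedure stops at round $r_0$ with witness $F$. For each $r\le r_0$, both $F$ and $\sigma^*$ contain the $r$-stable set $F_r$. Hence $\ln P_r([p])-\ln P_r(W\cup F)\le4k/B$, and so
\begin{equation}\label{eq:dom}
\prod_{r\le r_0}P_r([p])\le e^{4k}\prod_{r\le r_0}P_r(W\cup F).
\end{equation}

\paragraph{Step 4: the guesser.} On input $D$, the guesser puts $V=[p]\setminus D$ and samples $A_1,\dots,A_B$. It simulates the $V$-run and obtains a trajectory $z$. It then outputs every set $V\setminus V'$ that can be produced by the following choices.
\begin{enumerate}
\item Start with $V'=V$, and remove from $V'$ any subset of the candidate determined by $z_B$.
\item For $r=B,B-1,\dots,1$, repeat $2B$ times: remove from $V'$ any subset of $\Inf_r(V')$.
\end{enumerate}
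There are $2B^2+1$ choices. Each picks a possibly empty subset of a list that is determined by the earlier choices. By Lemma~\ref{lem:inf}, and since $K_\gamma\le8sB^2$, every list has at most $h=\lceil8sB^2\rceil$ entries. Recording positions in these lists encodes each output of size $f$ by an $f$-subset of $[2B^2+1]\times[h]$. So this is a guesser of size
\[
(2B^2+1)h=O(B^4K_\gamma)\le K_{\gamma'}.
\]

Fix the instance, sets $A_r$ satisfying~\eqref{eq:Agood}, and a set $F$. Consider the prefixes $(z_0,\dots,z_{r_0})$ at which Step~3 stops with witness $F$. None of them extends another. By~\eqref{eq:dom}, each is at most $e^{4k}$ times as likely in the true run as in the $(W\cup F)$-run.

Take $D=\sigma^*\setminus F$, so that $V=W\cup F$. If the trajectory of the guesser begins with one of these prefixes, then its output contains $F$. To see this, undo the additions of Step~3 in reverse order, using (ii), and choose the empty set at all other times. Averaging over $A_1,\dots,A_B$, we obtain
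\[
\Pr[\text{\eqref{eq:Agood} holds and the witness is }F\mid\text{instance}]\le e^{4k}g(F).
\]
Sum over $F$ and apply Lemma~\ref{lem:del} to the pair $(\gamma',2\epsilon)$. The probability that $\cT$ and~\eqref{eq:Agood} hold and $|\hat\sigma\cap\sigma^*|\ge\epsilon k$ is at most $e^{4k-ckL}$. This proves~\eqref{eq:goal}. \qed

\subsection{Proof of Corollary~\ref{cor:algs}}

On $\cT$, a non-defective item is in $\PD$ with probability $\exp(-(\frac{\nu a}{R\ln2}+o(1))L)$. Since $\nu a/\ln2<\Rsep<R$, a.a.s.\ $|\PD|/k\to\infty$. Fix $\gamma,\delta>0$ with $\gamma+4\delta<\gamma^*$.

Greedy set cover is a priority algorithm that makes at most $n$ selections. Greedy Local Search can be simulated by one that makes at most $k+n+1\le K_\gamma$ selections. Independent random priorities on $\PD$ produce the initial set. Afterwards, the priority of $j\in\PD$ is the value of the best swap that brings $j$ in. Ties can be broken by random labels attached to the swaps. After one more selection the best swap overall is known, because all earlier columns have been kept. There are at most $n$ improving swaps. Theorem~\ref{thm:priority} applies to both algorithms.

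Glauber Dynamics can be simulated by a sampling algorithm. A.a.s.\ no column has more than $\ln^2p$ ones, so the current set and its columns fit in $O(k\ln^3p)\le K_\gamma$ bits. The first $k$ distinct items of $\PD$ that arrive form the initial set. Afterwards, each arrival in $\PD\setminus\sigma$ is used as a proposal, and other arrivals are ignored. Each arrival is used with probability at least $|\PD|/(2p)$. So a.a.s.\ $p(p/k)^\delta$ arrivals simulate at least $|\PD|(p/k)^\delta/4$ steps. This exceeds $|\PD|^{1+\delta'}$ for any $\delta'<\delta(1-\alpha)$, and Theorem~\ref{thm:sampling} applies. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Put $\mu=nq$. Condition on $(\sigma^*,X_{\sigma^*})$ satisfying $\cT$. Let $S\subseteq\sigma^*$ have size $uk$, with $u$ bounded away from $1$. Consider the event that a given non-defective item is in $\PD$ and lies in at least $\lambda\mu a^u$ positive tests outside $N(S)$, where $0<\lambda\le1$. By Chernoff's bound with parameter $w=1/(1-a^{1-u})$, its probability is at most
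\[
(1-q)^{n-m}\big(1+q(w-1)\big)^{m-|N(S)|}w^{-\lambda\mu a^u}.
\]
Since $(a^u-a)(w-1)=a$, the first two factors have product $e^{o(L)}$ by~\eqref{eq:typ}. By~\eqref{eq:Iprime}, $\mu a^u\ln w=(1+o(1))nI'(u)/k$, and $I'(u)\ge I'(0)$. So the probability is at most
\begin{equation}\label{eq:tail}
\exp\big(-(\lambda\Rsep/R-o(1))L\big).
\end{equation}

\paragraph{Part (a).} The number of tests containing a defective item is binomial with mean $\mu=\Theta(L)$. By Chebyshev's inequality, the item lies in $G$ with probability $1-o(1)$. For non-defective items use~\eqref{eq:tail} with $S=\emptyset$ and $\lambda=1-L^{-1/3}$. Markov's inequality gives both claims.

\paragraph{Part (b).} Here $\gamma^*<0$, so $G$ and $\sigma^*$ differ in $o(k)$ items. For $\ell\in[\epsilon k,(1-\epsilon)k]$, the minimum of $\cE$ at overlap $\ell$ is therefore $-\ell-|G\setminus\sigma^*|$. While $|\sigma\cap G|<(1-\epsilon/2)k$, a uniform swap is improving with probability at least $\epsilon^2k/(8p)$. So a.a.s.\ this phase ends within $O(p/\epsilon^2)$ steps. The overlap is then at least $(1-\epsilon)k$.

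\paragraph{Part (c).} Fix a small $\eta>0$ with $(1-\eta)\Rsep>R$. Call $S\subseteq\sigma^*$ \emph{early} if $|S|=uk$ with $u\le1-\eta$. A non-defective item of $\PD$ is \emph{tempting} for $S$ if it lies in at least $(1-\eta)\mu a^u$ positive tests outside $N(S)$. Let $w_t$ be the number of defective items in test $t$. There is $C=C(\nu)$ such that, for all fixed $\epsilon,\epsilon'>0$, the following hold a.a.s.
\begin{enumerate}[(i)]
\item Every early $S$ has fewer than $\epsilon'k$ tempting items.
\item Every early $S$ satisfies $\sum_{t\notin N(S)}w_t\ge(1-\eta/4)\mu a^u(k-|S|)$.
\item Every set of at most $\epsilon k$ items meets at most $C\epsilon n$ tests.
\item $\sum_tw_t^2\le Cn$.
\end{enumerate}
For (i), \eqref{eq:tail} is at most $e^{-(1+c)L}$ for some $c>0$. The failure probability is then at most $2^k\binom p{\lceil\epsilon'k\rceil}e^{-(1+c)L\epsilon'k}=o(1)$. The sum in (ii) has $n$ i.i.d.\ nonnegative terms with bounded second moment. Its mean is $(1+o(1))\mu a^u(k-|S|)=\Omega(n)$. So its lower tail is $e^{-\Omega(n)}$, which beats the $2^k$ choices of $S$. For (iii), the number of ones in $\lfloor\epsilon k\rfloor$ given columns exceeds $C\epsilon n$ with probability at most $e^{-C\epsilon n}$ when $C$ is large. There are only $e^{(\epsilon+o(1))kL}$ choices of columns. Claim (iv) follows from Chebyshev's inequality.

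Suppose that the current set of the algorithm is $S\cup S'$, where $S$ is early and $S'$ consists of at most $\epsilon k$ non-defective items. Sum, over the $k-|S|$ missing defective items, the number of new tests that each would cover. The total is $\sum_{t\notin N(S\cup S')}w_t$. By (ii)--(iv) and Cauchy--Schwarz, it is at least
\[
(1-\eta/4)\mu a^u(k-|S|)-C\sqrt\epsilon\,n\ \ge\ (1-\eta/2)\mu a^u(k-|S|),
\]
provided that $\epsilon<\eta$ is small enough in terms of $\eta$ and $\nu$. So the next chosen item covers at least $(1-\eta/2)\mu a^u$ new tests.

Choose $\eta'>0$ with $(1-\eta/2)e^{-2\nu\eta'}\ge1-\eta$, and then $\epsilon'$ with $\epsilon'(1+1/\eta')<\epsilon$. Call the set of chosen defective items a \emph{checkpoint} whenever its size is a multiple of $\lceil\eta'k\rceil$. If the next chosen item is non-defective, it is tempting for the latest checkpoint. There are at most $1+1/\eta'$ checkpoints. By (i) and induction, fewer than $\epsilon k$ non-defective items are chosen while $S$ is early. As $\epsilon<\eta$, the set $S$ ceases to be early within $k$ steps. The overlap then exceeds $(1-\eta)k$, and $\eta$ was arbitrarily small. \qed

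\end{document}
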